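\documentclass[11pt]{article}

\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\Symm}{\R^{d\times d}_{\mathrm{sym}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pto}{\xrightarrow{\Prob}}
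\newcommand{\emp}{\xrightarrow{\mathrm{emp}}}
\newcommand{\str}{\xrightarrow{\mathrm{str}}}
\newcommand{\ms}{\mathsf s}
\newcommand{\rmd}{\mathrm d}

\title{Free-Probabilistic State Evolution\\ via Triangular Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cA$ send $x\in\R^n$ to $n^{-1/2}\sum_i x_iA_i$, where the $A_i$ are independent $d\times d$ GOE matrices and $2n/d^2\to\alpha$. Chen and El Alaoui proved a state evolution theorem for Approximate Message Passing over $\cA$ and $\cA^*$: the vector iterates converge empirically, the matrix iterates converge strongly to a semicircular family, and the cost of rounding the last iterate is controlled in operator norm. We give a short proof of this theorem under the same hypotheses. All three assertions are read off from one triangular decomposition of $\cA$ along the iterates. The only input from random matrix theory is the strong convergence of independent GOE matrices, which the theorem itself implies. We also shorten the derivation of their general bound for random matrix discrepancy.
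\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the Approximate Message Passing (AMP) iteration which Chen and El Alaoui~\cite{CE26} introduced in order to find signings of random matrices with small operator norm. Let $A_1,\ldots,A_n$ be independent $d\times d$ GOE matrices. This means that they are symmetric, with independent centered Gaussian entries of variance $1/d$ above the diagonal and $2/d$ on it. Put
\[
 \cA x:=\frac1{\sqrt n}\sum_{i=1}^n x_iA_i\,,\qquad \alpha_d:=\frac{2n}{d^2}\,.
\]
We equip $\R^n$ and the space $\Symm$ of real symmetric matrices with the inner products
\[
 \ip{x}{y}_n:=\frac1n\sum_{i=1}^nx_iy_i\,,\qquad
 \ip{M}{N}_d:=\tau_d(MN)\,,\qquad \tau_d:=\frac1d\Tr\,.
\]
Their norms are written $\|\cdot\|_n$ and $\|\cdot\|_{2,d}$, and all adjoints and projections refer to them. We also write $\|x\|_{p,n}:=(n^{-1}\sum_i|x_i|^p)^{1/p}$, and $|\cdot|$ for the Euclidean norm in a fixed dimension. Functions act on vectors coordinatewise.

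Given $u^0\in\R^n$, scalars $a_{t,s}$ and maps $g_t:\R^{t+1}\to\R$, the iteration reads, for $0\le t\le T$,
\begin{align}
 m^t&=g_t(u^0,\ldots,u^t)\,,&
 V^t&=\cA m^t-\alpha_d\sum_{r=1}^t d_{t,r}M^{r-1}\,,\label{eq:AMP1}\\
 M^t&=\sum_{s=0}^t a_{t,s}V^s\,,&
 u^{t+1}&=\cA^*M^t-\sum_{s=0}^t a_{t,s}m^s\,,\label{eq:AMP2}
\end{align}
where $d_{t,r}:=n^{-1}\sum_i\partial_rg_t(u^0_i,\ldots,u^t_i)$. The subtracted sums are the Onsager corrections.

Our aim is a simple proof of the main theorem of~\cite{CE26}, which describes these iterates as $d\to\infty$. We exploit the linearity of the matrix side: $\cA^*$ is only ever applied to combinations of $\cA m^0,\ldots,\cA m^t$. Orthonormalize $m^0,m^1,\ldots$ into vectors $q_0,q_1,\ldots$, and then orthonormalize $\cA q_0,\cA q_1,\ldots$ into matrices $E_0,E_1,\ldots$. In these bases $\cA$ is triangular, and we show that
\begin{equation}\label{eq:idea}
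 E_j\approx X_j\,,\qquad \cA^*E_j\approx q_j+\sqrt{\alpha_d}\,z_j\,,
\end{equation}
with independent GOE matrices $X_j$ and independent standard Gaussian vectors $z_j$. The Euclidean errors are of order $1/d$, which makes them negligible in operator norm and in every norm $\|\cdot\|_{p,n}$. The matrix iterates are combinations of the $E_j$, so it only remains to follow finitely many scalar coefficients.

\section{Limiting state evolution}

We begin with the hypotheses, which are those of~\cite{CE26}. A function $\psi$ on $\R^k$ is \emph{pseudo-Lipschitz} if $|\psi(x)-\psi(y)|\le C(1+|x|+|y|)^C|x-y|$ for some constant $C$ and all $x,y$. This class is closed under sums, products and composition. The horizon $T\ge1$ is fixed.

\begin{assumption}[Dimensions and initialization]\label{ass:init}
We have $\alpha_d\to\alpha\in(0,\infty)$. The vector $u^0$ is independent of $\cA$. Almost surely, the empirical law of its coordinates converges in every Wasserstein distance of finite order to the law of a variable $U^0$ with finite moments.
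\end{assumption}

\begin{assumption}[Regularity]\label{ass:g}
Each $g_t$ is $C^1$, and $g_t,\partial_0g_t,\ldots,\partial_tg_t$ are pseudo-Lipschitz.
\end{assumption}

\begin{assumption}[Nondegeneracy]\label{ass:nondeg}
The $a_{t,s}$ are deterministic, with $a_{t,t}\neq0$. The map $g_0$ has no zeros. For $1\le t\le T$ there are measurable functions $r_t$ and $c_t>0$ such that
\[
 g_t(x^0,\ldots,x^t)=r_t(x^0,\ldots,x^{t-1})+c_t(x^0,\ldots,x^{t-1})\,x^t\,.
\]
\end{assumption}

The limit has two parts. One is a centered Gaussian vector $(U^1,\ldots,U^{T+1})$ independent of $U^0$. The other is a centered semicircular family $(S^0,\ldots,S^T)$ in a $C^*$-probability space with faithful trace $\tau$; see~\cite{MS17} for these notions. With
\[
 G^t:=g_t(U^0,\ldots,U^t)\,,\qquad W^t:=\sum_{s=0}^ta_{t,s}S^s\,,
\]
their laws are determined by the recursion
\begin{equation}\label{eq:cov}
 \tau(S^rS^t)=\E[G^rG^t]\,,\qquad \E[U^{r+1}U^{t+1}]=\alpha\,\tau(W^rW^t)\,,\qquad 0\le r,t\le T\,.
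\end{equation}

\begin{definition}[Empirical and strong convergence]
For random vectors $x^1,\ldots,x^k\in\R^n$, we write $(x^1,\ldots,x^k)\emp(F^1,\ldots,F^k)$ if
\[
 \frac1n\sum_{i=1}^n\psi(x^1_i,\ldots,x^k_i)\pto\E\,\psi(F^1,\ldots,F^k)
\]
for all pseudo-Lipschitz $\psi$. For a tuple $Y$ of random symmetric matrices and a tuple $y$ of self-adjoint operators, we write $Y\str y$ if $\tau_d(P(Y))\pto\tau(P(y))$ and $\|P(Y)\|_{\op}\pto\|P(y)\|$ for all noncommutative polynomials $P$.
\end{definition}

The output is rounded by a function $h:\R^{T+1}\to\R$. Put
\[
 \widehat m:=h(u^0,\ldots,u^T)\,,\qquad H:=h(U^0,\ldots,U^T)\,.
\]

\begin{assumption}[Readout]\label{ass:h}
The function $h$ is bounded and Borel, and $(U^0,\ldots,U^T)$ is almost surely a continuity point of $h$.
\end{assumption}

\begin{theorem}[{\cite[Theorem 2.9]{CE26}}]\label{thm:main}
Under Assumptions~\ref{ass:init}, \ref{ass:g}, \ref{ass:nondeg} and~\ref{ass:h},
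\begin{align}
 (u^0,\ldots,u^T,m^0,\ldots,m^T,\widehat m)&\emp(U^0,\ldots,U^T,G^0,\ldots,G^T,H)\,,\label{eq:vector}\\
 (V^0,\ldots,V^T,M^0,\ldots,M^T)&\str(S^0,\ldots,S^T,W^0,\ldots,W^T)\,,\label{eq:matrix}
\end{align}
and for every $\eta>0$,
\begin{equation}\label{eq:round}
 \Prob\Big(\|\cA(\widehat m-m^T)\|_{\op}>2(1+\sqrt\alpha)\,\|H-G^T\|_{L^2}+\eta\Big)\longrightarrow0\,.
\end{equation}
\end{theorem}

The proof in~\cite{CE26} follows the conditioning method of Bolthausen~\cite{Bol14}; see also~\cite{BM11,BMN20}. It derives regression formulas for $\cA$ and $\cA^*$, proves that the empirical Gram matrices in them are almost surely invertible, and at each step applies a theorem of Fan, Sun and Wang~\cite{FSW21} on strong convergence jointly with earlier matrices. The bound~\eqref{eq:round} then requires smoothing $h$, a continuity estimate for adapted queries, and an extra half-step of AMP. We also condition, but we need none of these steps, and we invoke no earlier state evolution theorem. In our proof the rounding error is one more vector in the Gram--Schmidt procedure, and~\eqref{eq:round} is Bessel's inequality.

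The ingredients of~\eqref{eq:idea} are known. For fixed directions $q_j$, the decomposition is Bartlett's~\cite{Bar33}, and Braverman, Hazan, Simchowitz and Woodworth~\cite{BHSW20} used an adaptive form of it for Wishart matrices. Revealing a Gaussian matrix along orthonormalized iterates is the principle of Lu's Householder Dice~\cite{Lu21}. Adding independent noise to make the revealed pieces exactly i.i.d.\ is a device used by Li and Wei~\cite{LW22} and by Reeves~\cite{Ree25}. The latter obtains a simple derivation of state evolution for Lipschitz nonlinearities, whereas Assumption~\ref{ass:g} allows polynomial growth. Finally, K{\i}z{\i}lda\u{g} and Li~\cite{KL26} use rotational symmetry to pass from the Frobenius norm to the operator norm for the output of their discrepancy algorithms. The first half of~\eqref{eq:idea} can be seen as a joint version of their observation. Our contribution is to show that a single such decomposition gives all of Theorem~\ref{thm:main}.

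\section{Application to random matrix discrepancy}

Random matrix discrepancy, introduced by Kunisky and Zhang~\cite{KZ23}, is the problem of minimizing $\|\cA x\|_{\op}$ over $x\in\{-1,+1\}^n$. A fixed signing gives $2+o_{\Prob}(1)$. Maillard~\cite{Mai25} showed that better signings exist when $\alpha$ is large, and efficient algorithms were found in~\cite{CE26,KL26}. Here we deduce the general guarantee of~\cite{CE26} from Theorem~\ref{thm:main}. Nothing in this section is used later.

Let $B$ be a standard Brownian motion. A \emph{control} is a process $(b_s)_{0\le s\le L}$, nonnegative and predictable for the completed filtration of $B$, such that $\int_0^L\E b_s^2\,\rmd s<\infty$ and $Z:=\int_0^Lb_s\,\rmd B_s\in\{-1,+1\}$ almost surely. Its cost is
\[
 J_\alpha(b):=\int_0^L\Big(\sqrt{\E b_s^2}-\sqrt\alpha\,\E b_s\Big)^2\rmd s\,.
\]

\begin{theorem}[{\cite[Theorem 3.2]{CE26}}]\label{thm:disc}
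Let $\alpha_d\to\alpha\in(0,\infty)$. For every control $b$ and every $\varepsilon>0$, an AMP iteration with a number of steps independent of $d$ outputs $\widehat m\in\{-1,+1\}^n$ such that $\|\cA\widehat m\|_{\op}\le2\sqrt{J_\alpha(b)}+\varepsilon$ with probability tending to one.
\end{theorem}

The explicit bounds in~\cite{CE26}, including the rate $O(1/\sqrt{\alpha\log\alpha})$, come from particular controls. We do not revisit that scalar problem. The algorithm below is their incremental AMP, which builds on~\cite{Mon21,EMS21}, rewritten in terms of normalized increments.

\begin{proof}
Let $T$ be a power of two, $\delta=L/T$ and $\Delta_t=(B_{t\delta}-B_{(t-1)\delta})/\sqrt\delta$. Consider step processes $\tilde b$ equal to $\beta_t(\Delta_1,\ldots,\Delta_{t-1})$ on $((t-1)\delta,t\delta]$, for $1\le t\le T$. The $\sigma$-fields generated by such processes increase with $T$, and together they generate the predictable $\sigma$-field up to null sets. By martingale convergence, the conditional expectations of $b$, which are nonnegative step processes, converge to $b$ in $L^2$. By density we may therefore choose each $\beta_t$ to be a positive constant plus a nonnegative $C_c^\infty$ function, in such a way that
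\[
 e_T:=\|\tilde b-b\|_{L^2([0,L]\times\Omega)}\xrightarrow[T\to\infty]{}0\,.
\]
Put $\mu_t=\E\beta_t$ and $\rho_t=(\E\beta_t^2)^{1/2}$, with $\rho_0=\mu_{T+1}=0$. Run the iteration with $u^0=0$, $g_0=1$, $M^t=-V^t/\sqrt\alpha$ and
\[
 g_t=\rho_t^{-1}\beta_t(x^1,\ldots,x^{t-1})\,x^t\quad(1\le t<T)\,,\qquad
 g_T=\sqrt\delta\sum_{t=1}^T\beta_t(x^1,\ldots,x^{t-1})\,x^t\,.
\]
Let $h=\operatorname{sign}\circ g_T$, with $\operatorname{sign}(0)=1$. Assumptions~\ref{ass:init}--\ref{ass:nondeg} hold.

If $t<T$ and $U^1,\ldots,U^t$ are i.i.d.\ standard Gaussian, then $G^0,\ldots,G^t$ are orthonormal, so $U^1,\ldots,U^{t+1}$ are i.i.d.\ standard Gaussian by~\eqref{eq:cov}. We may thus take $U^t=\Delta_t$, and then $G^T=\int_0^L\tilde b\,\rmd B$. This variable has no atoms since $\beta_T>0$, which gives Assumption~\ref{ass:h}. As $H$ is a sign closest to $G^T$, we have $\|H-G^T\|_{L^2}\le\|Z-G^T\|_{L^2}=e_T$.

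By~\eqref{eq:cov}, $S^T=\sqrt\delta\,(\sum_{1\le t<T}\rho_tS^t+\rho_TS')$, where $S^0,\ldots,S^{T-1},S'$ are free standard semicircular variables. By~\eqref{eq:vector}, $d_{T,r}\pto\E[\partial_rg_T]=\sqrt\delta\,\mu_r$. Hence~\eqref{eq:AMP1} and~\eqref{eq:matrix} give
\[
 \cA m^T\str S^T-\sqrt{\alpha\delta}\sum_{r=1}^T\mu_rS^{r-1}\,,
 \quad\text{a semicircular of variance}\quad
 \sigma_T^2=\delta\sum_{t=0}^T(\rho_t-\sqrt\alpha\,\mu_{t+1})^2\,.
\]
Together with~\eqref{eq:round}, this yields $\|\cA\widehat m\|_{\op}\le2\sigma_T+2(1+\sqrt\alpha)e_T+o_{\Prob}(1)$.

Finally, extend $\tilde\rho(s)=(\E\tilde b_s^2)^{1/2}$ and $\tilde\mu(s)=\E\tilde b_s$ by zero, so that $\sigma_T=\|\tilde\rho-\sqrt\alpha\,\tilde\mu(\cdot+\delta)\|_{L^2(\R)}$. Each of $\tilde\rho,\tilde\mu$ is within $e_T$ in $L^2(\R)$ of the corresponding function for $b$, and translation is continuous in $L^2(\R)$. So $\sigma_T\to\sqrt{J_\alpha(b)}$, and it suffices to take $T$ large.
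\end{proof}

We now turn to Theorem~\ref{thm:main}. Section~\ref{sec:triangular} establishes~\eqref{eq:idea}, Section~\ref{sec:SE} carries out the induction on time, and Section~\ref{sec:terminal} treats the readout.

\section{Adaptive triangular decomposition}\label{sec:triangular}

We regard the rounding error as a last message, and set $m^{T+1}:=\widehat m-m^T$. Let $d$ be large enough that $n$ and $D:=\dim\Symm=d(d+1)/2$ exceed $T+2$. For $0\le j\le T+1$, define recursively
\[
 q_j:=\frac{P_j^\perp m^j}{\|P_j^\perp m^j\|_n}\,,\qquad
 C_j:=\Pi_j^\perp\cA q_j\,,\qquad
 E_j:=\frac{C_j}{\|C_j\|_{2,d}}\,,\qquad
 \ell_j:=\cA^*E_j\,,
\]
where $P_j$ projects onto $\Span\{q_s:s<j\}$ and $\Pi_j$ projects onto $\Span\{E_s:s<j\}$. If $P_j^\perp m^j=0$, we define $q_j$ using the first coordinate vector outside $\Ran P_j$ in place of $m^j$. The proof below shows that $C_j\ne0$ almost surely.

By construction, $m^t\in\Span\{q_0,\ldots,q_t\}$ and $\cA q_t\in\Span\{E_0,\ldots,E_t\}$. Therefore
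\begin{equation}\label{eq:forward}
 \cA m^t=\sum_{j\le t}\ip{\ell_j}{m^t}_n\,E_j\,,\qquad 0\le t\le T+1\,.
\end{equation}
By induction, $V^t$ and $M^t$ also lie in $\Span\{E_0,\ldots,E_t\}$, so that
\begin{equation}\label{eq:backward}
 \cA^*V^t=\sum_{j\le t}\ip{E_j}{V^t}_d\,\ell_j\,,\qquad 0\le t\le T\,.
\end{equation}
These two formulas let us run the iteration without further access to $\cA$. In particular, $m^j$ and $q_j$ are measurable functions of $u^0$ and $(E_s,\ell_s)_{s<j}$.

\begin{lemma}\label{lem:triangular}
On an enlarged probability space, there are GOE matrices $X_0,\ldots,X_{T+1}$ and vectors $z_0,\ldots,z_{T+1}\sim N(0,I_n)$, independent of each other and of $u^0$, such that for every $j$ and every $2\le p<\infty$,
\[
 \|E_j-X_j\|_{\op}\pto0\,,\qquad \|\ell_j-q_j-\sqrt{\alpha_d}\,z_j\|_{p,n}\pto0\,.
\]
\end{lemma}

\begin{proof}
Call a random element of a Euclidean space \emph{white} if its coordinates in an orthonormal basis are i.i.d.\ $N(0,v)$, where $v:=2/d^2=\alpha_d/n$. With our inner products, the white law on $\Symm$ is the GOE, and the white law on $\R^n$ is $N(0,\alpha_dI_n)$. The operator $\cA$ maps the orthonormal basis $(\sqrt n\,e_i)$ to $(A_i)$, so it is white for the Hilbert--Schmidt inner product. We use one fact: an element is white if and only if its components in an orthogonal decomposition are independent and white.

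Take white elements $X_j'\in\Symm$ and $y_j'\in\R^n$, independent of each other and of $(u^0,\cA)$. Let
\[
 \mathscr F_j:=\sigma\big(u^0,\ (C_s,\ell_s,X_s',y_s')_{s<j}\big)\,,\qquad \cA_j:=\Pi_j^\perp\cA\,.
\]
Then $q_0,\ldots,q_j$ and $\Pi_j$ are $\mathscr F_j$-measurable, and $\cA_j$ vanishes on $\Ran P_j$. We claim that, given $\mathscr F_j$, the operator $\cA_j:\Ran P_j^\perp\to\Ran\Pi_j^\perp$ is white.

This is clear for $j=0$. Assume it for $j$, and condition on $\mathscr F_j$. The column $C_j=\cA_jq_j$ is white in $\Ran\Pi_j^\perp$, hence nonzero. It is independent of the remaining columns $\cA_jP_{j+1}^\perp$, which form a white operator. Now condition also on $C_j$, which fixes $E_j$, and split that operator into its row along $E_j$ and the other rows:
\[
 y_j:=(\cA_jP_{j+1}^\perp)^*E_j=P_{j+1}^\perp\ell_j\,,\qquad
 \Pi_{j+1}^\perp\cA_jP_{j+1}^\perp=\cA_{j+1}\,.
\]
These are independent, $y_j$ is white in $\Ran P_{j+1}^\perp$, and $\cA_{j+1}:\Ran P_{j+1}^\perp\to\Ran\Pi_{j+1}^\perp$ is white. The product $\ip{\ell_j}{q_s}_n=\ip{E_j}{\cA q_s}_d$ equals $0$ for $s<j$ and $\|C_j\|_{2,d}$ for $s=j$, so
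\begin{equation}\label{eq:row}
 \ell_j=\|C_j\|_{2,d}\,q_j+y_j\,.
\end{equation}
Thus $\mathscr F_{j+1}$ is generated by $\mathscr F_j$, $C_j$, $y_j$ and the independent pair $(X_j',y_j')$. The claim follows for $j+1$.

Next we fill in the missing directions, and define
\[
 X_j:=C_j+\Pi_jX_j'\,,\qquad \sqrt{\alpha_d}\,z_j:=y_j+P_{j+1}y_j'\,.
\]
The law of $y_j$ given $\mathscr F_j$ and $C_j$ does not depend on $C_j$. Hence, given $\mathscr F_j$, the four summands are independent, and the two sums are independent white elements of $\Symm$ and $\R^n$. Both are $\mathscr F_{j+1}$-measurable, so the family $(X_j,z_j)_j$ has the asserted law.

By~\eqref{eq:row}, the two errors are
\[
 E_j-X_j=(1-\|C_j\|_{2,d})E_j-\Pi_jX_j'\,,\qquad
 \ell_j-q_j-\sqrt{\alpha_d}\,z_j=(\|C_j\|_{2,d}-1)q_j-P_{j+1}y_j'\,.
\]
Since $\|C_j\|_{2,d}^2/v\sim\chi^2_{D-j}$ and $Dv=1+1/d$, we have $\|C_j\|_{2,d}=1+O_{\Prob}(1/d)$. The two projections have expected squared norms $jv$ and $(j+1)v$. So the errors are $O_{\Prob}(1/d)$ in $\|\cdot\|_{2,d}$ and $\|\cdot\|_n$ respectively. We conclude using $\sqrt n=O(d)$ and the inequalities
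\[
 \|M\|_{\op}\le\sqrt d\,\|M\|_{2,d}\,,\qquad \|x\|_{p,n}\le n^{1/2-1/p}\|x\|_n\,.\qedhere
\]
\end{proof}

\section{Proof of state evolution}\label{sec:SE}

We quote one result from random matrix theory. Convergence of traces goes back to Voiculescu~\cite{Voi91}; see~\cite[Theorem 5.4.2]{AGZ10} for the GOE. Convergence of norms is Schultz's extension~\cite{Sch05} of the theorem of Haagerup and Thorbj{\o}rnsen~\cite{HT05}.

\begin{proposition}\label{prop:strong}
Let $X_0,\ldots,X_k$ be independent GOE matrices. Let $\ms_0,\ldots,\ms_k$ be free standard semicircular variables in a $C^*$-probability space with faithful trace. Then $(X_0,\ldots,X_k)\str(\ms_0,\ldots,\ms_k)$.
\end{proposition}

Suppose that random coefficients $\gamma_j^d$ converge in probability to constants $\gamma_j$. Since $\|X_j\|_{\op}=O_{\Prob}(1)$, Lemma~\ref{lem:triangular} gives $\|\sum_j\gamma_j^dE_j-\sum_j\gamma_jX_j\|_{\op}\pto0$. Polynomials are uniformly continuous on sets bounded in operator norm, with a modulus independent of $d$. Therefore
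\begin{equation}\label{eq:transfer}
 \sum_j\gamma^d_jE_j\str\sum_j\gamma_j\ms_j\,,
\end{equation}
jointly for any finite number of such sums. The limit is semicircular, with norm $2|\gamma|$.

\subsection{The limiting process}

We build the limit by the same Gram--Schmidt procedure. Let $U^0,\xi_0,\ldots,\xi_{T+1}$ be the coordinate functions on $\R^{T+3}$, under the measure $\Law(U^0)\otimes N(0,I_{T+2})$. For $t=0,\ldots,T$ in turn, set $G^t=g_t(U^0,\ldots,U^t)$ and write
\[
 G^t=\sum_{j\le t}\lambda_{t,j}Q_j\,,\qquad Q_0,\ldots,Q_t\ \text{orthonormal in }L^2\,,\quad\lambda_{t,t}>0\,.
\]
Here $\lambda_{t,j}=\E[Q_jG^t]$, and the identity defines $Q_t$ pointwise. With $\lambda_{t,j}:=0$ for $j>t$ and $w_{t,j}:=\sum_{s\le t}a_{t,s}\lambda_{s,j}$, put
\begin{equation}\label{eq:limit}
 S^t:=\sum_{j\le t}\lambda_{t,j}\ms_j\,,\qquad W^t:=\sum_{j\le t}w_{t,j}\ms_j\,,\qquad U^{t+1}:=\sqrt\alpha\sum_{j\le t}w_{t,j}\xi_j\,.
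\end{equation}

This is possible because $G^t\notin\Span\{G^s:s<t\}$ in $L^2$. For $t=0$, the map $g_0$ has no zeros. For $t\ge1$, the variables $U^s,G^s$ with $s<t$ depend only on $U^0,\xi_0,\ldots,\xi_{t-2}$, while $U^t$ contains $\xi_{t-1}$ with the nonzero coefficient $\sqrt\alpha\,a_{t-1,t-1}\lambda_{t-1,t-1}$. By Assumption~\ref{ass:nondeg}, $G^t$ then has positive conditional variance given $U^0,\xi_0,\ldots,\xi_{t-2}$, so it is not in the span.

The $Q_j$, the $\ms_j$ and the $\xi_j$ are three orthonormal families. Hence~\eqref{eq:limit} satisfies~\eqref{eq:cov}, and it realizes the limiting process. All of $U^t,G^t,Q_t$ are pseudo-Lipschitz functions on $\R^{T+3}$. Gaussian integration by parts in $\xi_j$ gives
\begin{equation}\label{eq:stein}
 \sqrt\alpha\,\E[\xi_jG^t]=\alpha\sum_{r=1}^t\E\big[\partial_rg_t(U^0,\ldots,U^t)\big]\,w_{r-1,j}\,.
\end{equation}

\subsection{The induction argument}

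For a pseudo-Lipschitz function $F$ on $\R^{T+3}$, let $[F]:=F(u^0,z_0,\ldots,z_{T+1})\in\R^n$. For a random vector $x\in\R^n$, write
\[
 x\leadsto F\qquad\text{if}\qquad\|x-[F]\|_{p,n}\pto0\quad\text{for every }2\le p<\infty\,.
\]
For example, $u^0\leadsto U^0$ and $z_j\leadsto\xi_j$.

\begin{lemma}\label{lem:calculus}
Suppose that $x^1\leadsto F^1,\ldots,x^k\leadsto F^k$.
\begin{enumerate}[label=(\roman*)]
\item If $\phi$ is pseudo-Lipschitz, then $\phi(x^1,\ldots,x^k)\leadsto\phi(F^1,\ldots,F^k)$. If $\gamma^d_j\pto\gamma_j$ for constants $\gamma_j$, then $\sum_j\gamma_j^dx^j\leadsto\sum_j\gamma_jF^j$.
\item If $\psi$ is Borel, of polynomial growth, and almost surely continuous at $(F^1,\ldots,F^k)$, then $n^{-1}\sum_i\psi(x^1_i,\ldots,x^k_i)\pto\E\,\psi(F^1,\ldots,F^k)$. In particular $\ip{x^1}{x^2}_n\pto\E[F^1F^2]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ be pseudo-Lipschitz. Given $u^0$, the coordinates of $[F]$ are independent. By Assumption~\ref{ass:init}, almost surely their average has conditional variance $O(1/n)$ and conditional mean $n^{-1}\sum_i\E_\xi F(u^0_i,\xi)\to\E F$. So the average converges to $\E F$ in probability. Applying this to even powers of $F$ gives $\|[F]\|_{p,n}=O_{\Prob}(1)$ for all $p$. Now (i) follows from the pseudo-Lipschitz bound and H\"older's inequality, and (ii) follows for pseudo-Lipschitz $\psi$.

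Apply this case to the functions $|\cdot|^{2p}$, $p\in\mathbb N$, and to a countable family of bounded Lipschitz functions which determines weak convergence. Every subsequence then has a further subsequence along which, almost surely, the empirical law of $(x^1_i,\ldots,x^k_i)_{i\le n}$ converges weakly to $\Law(F^1,\ldots,F^k)$ with every moment bounded. Along it, (ii) holds by the continuous mapping theorem and uniform integrability.
\end{proof}

We now prove the following statement for $0\le t\le T+1$, using Lemma~\ref{lem:calculus} throughout:
\[
 \mathcal H_t:\qquad u^s\leadsto U^s\quad\text{for }s\le t\,,\qquad\quad
 \ip{E_j}{V^s}_d\pto\lambda_{s,j}\quad\text{for }s<t\text{ and all }j\,.
\]
The case $t=0$ is trivial. Assume $\mathcal H_t$ for some $t\le T$. Then $m^s\leadsto G^s$ for $s\le t$.

If $s\le t$ and $q_j\leadsto Q_j$ for all $j<s$, then $\ip{q_j}{m^s}_n\pto\lambda_{s,j}$ for those $j$, so $P_s^\perp m^s\leadsto\lambda_{s,s}Q_s$. The norm of this vector tends to $\lambda_{s,s}>0$, and therefore $q_s\leadsto Q_s$. By induction on $s$ and Lemma~\ref{lem:triangular},
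\begin{equation}\label{eq:rows}
 q_j\leadsto Q_j\,,\qquad\ell_j\leadsto Q_j+\sqrt\alpha\,\xi_j\,,\qquad j\le t\,.
\end{equation}

\paragraph{The matrix update.}
For $j>t$ we have $\ip{E_j}{V^t}_d=0=\lambda_{t,j}$. For $j\le t$, \eqref{eq:AMP1}, \eqref{eq:rows} and $\mathcal H_t$ give
\begin{align*}
 \ip{E_j}{V^t}_d&=\ip{\ell_j}{m^t}_n-\alpha_d\sum_{r=1}^td_{t,r}\ip{E_j}{M^{r-1}}_d\\
 &\pto\lambda_{t,j}+\sqrt\alpha\,\E[\xi_jG^t]-\alpha\sum_{r=1}^t\E\big[\partial_rg_t(U^0,\ldots,U^t)\big]\,w_{r-1,j}=\lambda_{t,j}\,,
\end{align*}
where the last two terms cancel by~\eqref{eq:stein}.

\paragraph{The vector update.}
For $s\le t$, \eqref{eq:backward} and~\eqref{eq:rows} now give
\[
 \cA^*V^s\leadsto\sum_{j\le s}\lambda_{s,j}(Q_j+\sqrt\alpha\,\xi_j)=G^s+\sqrt\alpha\sum_{j\le s}\lambda_{s,j}\xi_j\,.
\]
The Onsager correction in~\eqref{eq:AMP2} removes the term $G^s$:
\[
 u^{t+1}=\sum_{s\le t}a_{t,s}(\cA^*V^s-m^s)\leadsto\sqrt\alpha\sum_{j\le t}w_{t,j}\xi_j=U^{t+1}\,.
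\]
This proves $\mathcal H_{t+1}$ and completes the induction.

\section{The terminal query}\label{sec:terminal}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The matrices $V^t$ and $M^t$ are combinations of the $E_j$. By $\mathcal H_{T+1}$ their coefficients converge to $\lambda_{t,j}$ and $w_{t,j}$, so~\eqref{eq:transfer} and~\eqref{eq:limit} give~\eqref{eq:matrix}.

We have shown that $u^t\leadsto U^t$, $m^t\leadsto G^t$ and $q_t\leadsto Q_t$ for $t\le T$. By Assumption~\ref{ass:h}, Lemma~\ref{lem:calculus}(ii) applies to any pseudo-Lipschitz function of these vectors, the $z_j$, and $\widehat m=h(u^0,\ldots,u^T)$. This gives~\eqref{eq:vector}. With $x:=m^{T+1}=\widehat m-m^T$ and $K:=H-G^T$, it also gives
\[
 \|x\|_n\pto\|K\|_{L^2}\,,\qquad
 \ip{z_j}{x}_n\pto\theta_j:=\E[\xi_jK]\ \ (j\le T+1)\,,\qquad
 \ip{q_j}{x}_n\pto\kappa_j:=\E[Q_jK]\ \ (j\le T)\,.
\]
Now $x\in\Span\{q_0,\ldots,q_{T+1}\}$ and $\ip{q_{T+1}}{x}_n\ge0$. By Pythagoras' theorem, this last product also converges in probability to a constant $\kappa_{T+1}$, and $|\kappa|=\|K\|_{L^2}$. By Lemma~\ref{lem:triangular} with $p=2$, we get $\ip{\ell_j}{x}_n\pto\kappa_j+\sqrt\alpha\,\theta_j$ for all $j\le T+1$. Hence~\eqref{eq:forward} and~\eqref{eq:transfer} yield
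\begin{equation}\label{eq:terminal}
 \cA(\widehat m-m^T)\str\sum_{j\le T+1}(\kappa_j+\sqrt\alpha\,\theta_j)\,\ms_j\,.
\end{equation}
The $\xi_j$ are orthonormal, so Bessel's inequality gives $|\theta|\le\|K\|_{L^2}$. Therefore
\[
 \|\cA(\widehat m-m^T)\|_{\op}\pto2\,|\kappa+\sqrt\alpha\,\theta|\le2(1+\sqrt\alpha)\,\|K\|_{L^2}\,,
\]
which proves~\eqref{eq:round}.
\end{proof}

We close with two comments. First, \eqref{eq:terminal} holds jointly with~\eqref{eq:matrix}. Adding $\cA m^T$ shows that $\cA\widehat m$ can be appended to~\eqref{eq:matrix}, an extension announced without proof in~\cite{CE26}.

Second, Proposition~\ref{prop:strong} cannot be avoided. Without using it we have shown that $\|V^t-\sum_j\lambda_{t,j}X_j\|_{\op}\pto0$, where $(\lambda_{t,j})_{t,j\le T}$ is invertible. So~\eqref{eq:matrix} implies the proposition for $k=T$. On the other hand, $\sum_j\gamma_jX_j$ is $|\gamma|$ times a GOE matrix. The bound~\eqref{eq:round} and Theorem~\ref{thm:disc} therefore need only the fact that the norm of a single GOE matrix tends to $2$.

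\end{document}
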